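\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\rr}{{\mathbf{R}^2}}
\newcommand{\e}{{\mathbf{e}}}
\newcommand{\bE}{{\mathbf{E}}}
\newcommand{\Ec}{{E_{\mathrm{crit}}}}
\newcommand{\Ecal}{{E_{\mathrm{cal}}}}
\newcommand{\Enull}{{E_{\mathrm{null}}}}
\newcommand{\Eess}{{E_{\mathrm{ess}}}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\title[Geometric Renormalization]{Geometric Renormalization up to the Sharp Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
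The caloric gauge for maps on $\rr$ rests on global estimates for the harmonic
map heat flow, which Smith proved below the ground state energy with ineffective
constants. We find the exact energy threshold for these estimates, for every
target of bounded geometry. Under curvature bounds we make the constants
explicit by comparing the energy density with the Keller--Segel equation. For
degree zero data into $S^2$ with energy at most $8\pi-\delta$, we show that the
supremum of $\iint|\partial_x\phi|^4$ is asymptotic to
$\frac{256\pi^2}{3}\delta^{-1}\log(1/\delta)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

To put a map $\phi_0:\rr\to\cM$ in the caloric gauge, one runs the harmonic map
heat flow until the map becomes constant and then carries a constant frame back
along the flow. Tao \cite{Ta04} devised this gauge for wave maps into hyperbolic
space, and Bejenaru, Ionescu, Kenig, and Tataru \cite{BIKT} applied it to small
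Schr\"odinger maps. Smith \cite{Sm} constructed it for general targets below the
ground state energy $\Ec$, the least energy of a nonconstant harmonic sphere.
His proof goes by contradiction and compactness, and it does not say how large
the constants are. This leaves two questions: up to what energy do the estimates
hold, and how do they degenerate there? We answer the first for every target.
For the second we give explicit bounds under curvature hypotheses, and exact
asymptotics when $\cM=S^2$.

We recall the work closest to ours. The basic theory of the flow is due to Struwe
\cite{St}. Li and Zhao \cite{LZ} extended the bounds below the ground state to
Landau--Lifshitz flows. That topology can double a threshold was shown by Lawrie
and Oh \cite{LO} for wave maps into surfaces and by Oh and Tataru \cite{OT} for
the Yang--Mills heat flow. For degree zero heat flows into $S^2$, Gustafson and
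Roxanas \cite{GR} prove decay below the doubled threshold in higher corotational
classes. Without symmetry, Chung and Han \cite{CH} recently proved global
existence below $8\pi$, also for Landau--Lifshitz--Gilbert flows; their $8\pi$
theorem does not assert decay or a uniform bound. For K\"ahler targets, Song and
Waldron \cite{SW} bound the antiholomorphic energy density when its integral is
small, and He, Li, and Song \cite{HLS} make the smallness condition explicit.
Topping \cite{To} and Waldron \cite{Wa} estimate the distance from the energy to
$4\pi\mathbf Z$ in terms of the tension, for maps $S^2\to S^2$. We know of no
earlier effective form of Smith's estimates near the threshold.

Let $(\cM,h)$ be a connected Riemannian manifold of \emph{bounded geometry}: it
is complete, its injectivity radius has a positive lower bound, and its curvature
tensor $\cR$ is bounded along with each covariant derivative. We write $D$ for
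the pulled-back connection and sum repeated indices over $1,2$. A \emph{heat
flow} is a solution of
\begin{equation}
\partial_s\phi=\T,\qquad \T:=D_j\partial_j\phi,\qquad \phi(0)=\phi_0.
\end{equation}
As in \cite{Sm}, a map is \emph{classical} if it is smooth and tends to a point
$\phi(\infty)$ faster than any power of $|x|$, with all derivatives. Such a map
extends to $S^2$ and so has a homotopy class. Put
\[
\e_k:=|D_x^{k-1}\partial_x\phi|^2,\qquad \bE_k:=\int_\rr\e_k\,dx,\qquad
E(\phi):=\tfrac12\bE_1 .
\]
The estimates in question are those of \cite[Theorem 6.2]{Sm}. We write them
with a parameter $\Lambda\ge1$: for every $k\geq1$,
\begin{equation}\label{main}
\begin{aligned}
\int_0^\infty s^{k-1}\bE_{k+1}\,ds&\lesssim_k\Lambda^k, &
\sup_{s>0}s^{k-1}\bE_k&\lesssim_k\Lambda^{k-1},\\
\sup_{s>0}s^k\|\e_k\|_{L^\infty_x}&\lesssim_k\Lambda^k, &
\int_0^\infty s^{k-1}\|\e_k\|_{L^\infty_x}\,ds&\lesssim_k\Lambda^k.
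\end{aligned}
\end{equation}
They hold for some $\Lambda$ exactly when
\[
S(\phi):=\iint|\partial_x\phi|^4\,dx\,ds,
\]
taken over the maximal interval of existence, is finite. This forces $\phi_0$ to
be null-homotopic (Lemma \ref{control}). We therefore study
\[
\cS(E):=\sup\{S(\phi):\phi_0\text{ classical and null-homotopic},\ E(\phi_0)\le E\}.
\]

Let $\Eess$ be the infimum of the energies of smooth maps $S^2\to\cM$ that are
not null-homotopic. For closed $\cM$, let $\Enull$ be the infimum of the
energies of nonconstant null-homotopic harmonic spheres. For noncompact $\cM$ we
also count spheres at infinity. A \emph{limit target} is a smooth pointed
Cheeger--Gromov limit $\cN$ of a sequence $(\cM,p_i)$. It comes with embeddings
$F_i$ of exhausting open subsets of $\cN$ into $\cM$ such that $F_i^*h$ converges
locally smoothly to the metric of $\cN$. Then $\Enull$ is the infimum of
$E(\omega)$ over nonconstant harmonic maps $\omega:S^2\to\cN$ into limit targets
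such that $F_i\circ\omega$ is null-homotopic for infinitely many $i$. An empty
infimum is $+\infty$. Define
\begin{equation}
\Ecal:=\min\{\Enull,\,2\Eess\}.
\end{equation}
For closed $\cM$ one has $\Ec=\min\{\Enull,\Eess\}$ by \cite{SU}. Thus
$\Ec\le\Ecal\le2\Ec$, and maps below the ground state are automatically
null-homotopic.

Sections \ref{S:notation} and \ref{S:control} contain standard material. In
\S\ref{S:threshold} we locate the threshold by removing one bubble and examining
what is left, as in \cite{LO,OT}. The main new observation is in
\S\ref{S:geometry}: on its superlevel sets, the energy density (or each of its
holomorphic and antiholomorphic parts) obeys the inequalities satisfied by a
solution of the Keller--Segel system. The critical mass $8\pi$ of that system
becomes the energy threshold. In \S\ref{S:rearrangement} we exploit this by the
symmetrization method of D\'iaz, Nagai, and Rakotoson \cite{DNR} (see also
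\cite{CD}), and by a quantitative form of W.~Ding's isoperimetric argument for
the Liouville equation \cite{CL}. In \S\ref{S:sphere} we analyze the case of near
equality. There the use of the Hopf differential to separate bubbles of opposite
orientation is inspired by \cite{To}, and the use of corotational barriers by
\cite{CDY}.

Our results are the following.
\begin{itemize}
\item Theorem \ref{threshold}: For every target, $\cS(E)<\infty$ if $E<\Ecal$ and
$\cS(E)=\infty$ if $E>\Ecal$. Each null-homotopic classical map with
$E(\phi_0)\le\Ecal$ has a global flow satisfying \eqref{main} for some $\Lambda$.
\item Theorem \ref{explicit}: Suppose that the sectional curvature is at most $1$
and $E(\phi_0)=4\pi(1-\theta)$ with $0<\theta<1$. Then \eqref{main} holds with
$\Lambda=\theta^{-1}\log(2/\theta)$. The same is true for null-homotopic data
with $E(\phi_0)=8\pi(1-\theta)$ if $\cM$ is K\"ahler with nonnegative bisectional
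curvature and holomorphic sectional curvature at most $1$.
\item Theorem \ref{sphere}: For the unit sphere $S^2$,
\[
\cS(8\pi-\delta)=\Bigl(\frac{256\pi^2}{3}+o(1)\Bigr)\frac{\log(1/\delta)}{\delta}
\qquad\text{as }\delta\downarrow0 .
\]
For $S^2$ and $\mathbf{CP}^N$, every estimate in \eqref{main} is of optimal order
with $\Lambda=\delta^{-1}\log(1/\delta)$.
\item Theorem \ref{gauge}: The caloric gauge exists and is unique for all
null-homotopic classical maps with $E(\phi_0)\le\Ecal$.
\end{itemize}
Two points are left open. Above $\Ecal$ we show for every target that uniform
estimates fail, but we exhibit a single flow with $S(\phi)=\infty$ only for
$S^2$. Also, we do not claim that the rate in Theorem \ref{explicit} is optimal
under the sectional curvature hypothesis.

\section{Notation and basic estimates}\label{S:notation}

We write $f\lesssim g$ or $f=O(g)$ for inequalities up to a constant, and
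$f\asymp g$ if also $g\lesssim f$. Constants may depend on $\cM$ unless they are
called absolute. Subscripts show further dependence. The norm of $L^p(\rr)$ is
$\|\cdot\|_p$, and $\cR(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$.

We take the following facts from \cite[\S\S2--4 and Appendix A]{Sm}. Classical
data have a unique maximal heat flow. It is classical with the same limit
$\phi(\infty)$, locally uniformly in $s$, and it continues as long as $\e_1$ is
bounded. It satisfies $\partial_sE=-\|\T\|_2^2$ and
\begin{equation}\label{BW}
(\partial_s-\Delta)\e_k+2\e_{k+1}\le C_k\sum_{j=3}^{k+2}\
\sum_{a_1+\dots+a_j=k+2}(\e_{a_1}\cdots\e_{a_j}\e_k)^{1/2},
\end{equation}
where all $a_i\geq1$. One has $|\partial_x\sqrt{\e_k}|\le\sqrt{\e_{k+1}}$ and,
in the sense of distributions,
\begin{equation}\label{sub}
(\partial_s-\Delta)f\le C\e_1f\qquad\text{for }f=\sqrt{\e_1}.
\end{equation}
The same inequality holds for $f=|\T|$, because
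$D_s\T=D_jD_j\T+\cR(\T,\partial_j\phi)\partial_j\phi$. We also use
\begin{equation}\label{Str}
\int_0^\infty\|e^{s\Delta}f\|_\infty^2\,ds\lesssim\|f\|_2^2
\end{equation}
and the localized Ladyzhenskaya inequality \cite{St}
\begin{equation}\label{Lad}
\int f^4\lesssim\Bigl(\sup_x\int_{B(x,R)}f^2\Bigr)\int\bigl(|\partial_xf|^2+R^{-2}f^2\bigr).
\end{equation}
Finally, integration by parts shows that every classical map satisfies
\begin{equation}\label{Boch}
\bE_2\le\|\T\|_2^2+C\|\e_1\|_2^2 .
\end{equation}

\section{Geometry}\label{S:geometry}

We consider two curvature hypotheses. Other upper bounds reduce to these by
scaling $h$.
\begin{itemize}
\item[(R)] The sectional curvatures of $\cM$ are at most $1$.
\item[(K)] $\cM$ is K\"ahler with complex structure $J$, and
$\mathcal B(X,Y):=h(\cR(X,JX)JY,Y)$ satisfies $\mathcal B\ge0$ and
$\mathcal B(X,X)\le|X|^4$.
\end{itemize}
Let $\phi$ be classical. In case (R) we work in the Hermitian bundle
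$\phi^*T\cM\otimes\mathbf C$ and set
\[
\psi=\partial_1\phi-i\partial_2\phi,\qquad\chi=\T,\qquad n=|\psi|^2=\e_1 .
\]
In case (K) we work in $\phi^*T\cM$ with $i=J$ and set
\[
\psi_\pm=(\partial_1\phi\mp J\partial_2\phi)/\sqrt2,\qquad
\chi=\T/\sqrt2,\qquad n_\pm=|\psi_\pm|^2 .
\]
Here $n_\pm=\frac12\e_1\pm h(J\partial_1\phi,\partial_2\phi)$. Thus
$n_++n_-=\e_1$, and $\int n_\pm=E(\phi)$ if $\phi$ is null-homotopic. We write
$\psi=\psi_+$ and $n=n_+$. Replacing $J$ by $-J$ shows that everything proved for
$n_+$ holds for $n_-$.

Hermitian products are linear in the first slot. We put $D_\pm=D_1\pm iD_2$ and
$\partial_\pm=\partial_1\pm i\partial_2$. Since the connection has no torsion,
$D_+\psi=\chi$ in both cases, and $D_s\psi=D_-\chi$ along a heat flow.

\begin{lemma}(Keller--Segel structure).\label{KS}
On $\{n>0\}$ define a planar vector field $V$ by
$V_1+iV_2=2\langle\chi,\psi\rangle/n$. Then
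\begin{equation}\label{divV}
\dv V\le\Delta\log n+n+|\chi|^2/n .
\end{equation}
Along a heat flow, $\partial_sn=\dv(nV)-2|\chi|^2$.
\end{lemma}
\begin{proof}
The evolution equation follows by taking real parts in
$\partial_-\langle\chi,\psi\rangle=\langle D_-\chi,\psi\rangle+|\chi|^2$.

Let $F=[D_1,D_2]=\cR(\partial_1\phi,\partial_2\phi)$. We claim that
$-2\im\langle F\psi,\psi\rangle\le n^2$. In case (R) the left side equals
\[
4h(F\partial_2\phi,\partial_1\phi)\le4|\partial_1\phi|^2|\partial_2\phi|^2\le n^2 .
\]
In case (K) we have $2F=\cR(\psi_+,J\psi_+)-\cR(\psi_-,J\psi_-)$, so the left side
is $\mathcal B(\psi_+,\psi_+)-\mathcal B(\psi_-,\psi_+)\le n^2$.

Now put $\sigma=\psi/|\psi|$ and write $D_j\sigma=ia_j\sigma+\xi_j$, with $a_j$
real and $\xi_j\perp\sigma$. The equation $D_+\psi=\chi$ gives
\[
V=\partial_x\log n+2(-a_2,a_1),\qquad|\xi_1+i\xi_2|^2\le|\chi|^2/n .
\]
Moreover
$\partial_1a_2-\partial_2a_1=\im\langle F\sigma,\sigma\rangle+2\im\langle\xi_2,\xi_1\rangle$.
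Hence
\[
\dv V=\Delta\log n-2\im\langle F\sigma,\sigma\rangle+|\xi_1+i\xi_2|^2-|\xi_1-i\xi_2|^2,
\]
and \eqref{divV} follows.
\end{proof}

Let $\Omega$ be a union of components of $\{n>t_*\}$. Unless we say otherwise,
$t_*=0$ and $\Omega=\{n>0\}$. For positive $t\ge t_*$ let
$\Omega(t)=\Omega\cap\{n>t\}$, a bounded set, and put
\[
\mu=|\Omega(t)|,\qquad m=\int_{\Omega(t)}n,\qquad
b=\int_{\Omega(t)}\frac{|\chi|^2}{n},\qquad P=-\int_{\Omega(t)}\Delta n .
\]
At regular values of $n$, hence for almost every $t$, we have
$P=\int_{\partial\Omega(t)}|\partial_xn|$, and we put
$w=4\int_{\partial\Omega(t)}|\chi|^2/|\partial_xn|$. By the coarea formula and
Fubini,
\begin{equation}\label{wb}
\int w\,dt\le4\|\chi\|_{L^2(\Omega)}^2,\qquad
\int b\,dt\le\|\chi\|_2^2,\qquad tb(t)\le\|\chi\|_2^2 .
\end{equation}
Expressions with $m$ or $P$ in a denominator are read as zero where $\mu=0$.

\begin{lemma}(Level set inequalities).\label{levels}
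At regular values $t>t_*$,
\begin{equation}\label{ell}
P/t\le m+b+\sqrt{Pw/t},
\end{equation}
and along a heat flow
\begin{equation}\label{par}
\int_{\Omega(t)}\partial_sn\le tm-P .
\end{equation}
Also $-d\mu\ge(4\pi\mu/P)\,dt$ as measures.
\end{lemma}
\begin{proof}
With $\nu$ the outer normal, integrating \eqref{divV} gives
\[
\int_{\partial\Omega(t)}V\cdot\nu\le-P/t+m+b .
\]
On the boundary $|V|^2\le4|\chi|^2/t$, so Cauchy--Schwarz gives \eqref{ell}. Next,
\[
\int_{\Omega(t)}\partial_sn=t\int_{\partial\Omega(t)}V\cdot\nu-2\int_{\Omega(t)}|\chi|^2 ,
\]
and $tb\le\int_{\Omega(t)}|\chi|^2$. This gives \eqref{par}. Finally, let
$q=\int_{\partial\Omega(t)}|\partial_xn|^{-1}$. Then $-d\mu\ge q\,dt$ by the coarea
formula, and $4\pi\mu\le\operatorname{length}(\partial\Omega(t))^2\le Pq$ by the
isoperimetric inequality.
\end{proof}

\section{A controlling quantity}\label{S:control}

The next lemma is \cite[\S4.2]{Sm} with the constants recorded.

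\begin{lemma}\label{control}
Let $\phi$ be the heat flow of classical data with energy at most $E$, and
suppose $S=S(\phi)<\infty$. Then $\phi$ is global and
\begin{equation}\label{first}
\int_0^\infty\|\e_1\|_\infty\,ds\lesssim_E1+S,\qquad
\sup_{s,x}s\e_1\lesssim_{E,S}1 .
\end{equation}
The estimates \eqref{main} hold with $\Lambda=1+S+\sup s\e_1$ and with constants
depending only on $k$, $E$, and $\cM$. Finally,
$\|\e_k(s)\|_\infty\lesssim_{\phi,k}s^{-k-1}$, the maps $\phi(s)$ converge
uniformly to $\phi(\infty)$, and $\phi_0$ is null-homotopic.
\end{lemma}
\begin{proof}
Let $f=\sqrt{\e_1}$. On any compact time interval, \eqref{sub}, \eqref{Str}, and
Duhamel's formula give
\[
\|f\|_{L^2_sL^\infty_x}\lesssim\sqrt E+\|f^3\|_{L^1_sL^2_x}
\le\sqrt E+\|f\|_{L^2_sL^\infty_x}\|f\|_{L^4_{s,x}}^2 .
\]
Dividing time into $O(1+S)$ intervals on which the last factor is small proves
the first bound in \eqref{first}. The maximum principle then gives
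$f(s)\lesssim_{E,S}e^{s\Delta}f(0)$. So $\phi$ is global and the second bound
holds. Since $f(0)\in L^1$, we also get $\|\e_1(s)\|_\infty\lesssim_\phi s^{-2}$.

We next claim that if $\e_1\le r^{-2}$ on $[s-r^2,s]\times\rr$, then
\begin{equation}\label{Bern}
r^{2k-2}\|\e_k(s)\|_p\lesssim_k\|\e_1(s-r^2)\|_p,\qquad p=1,\infty .
\end{equation}
Take $r=1$. By \eqref{sub}, $\|\e_1\|_p$ grows by at most a constant factor on
this interval, which proves the case $k=1$. For $k\geq 2$ we may assume inductively
that $\e_a\lesssim_k1$ on $[s-\frac12,s]$ for $a<k$. There \eqref{BW} gives
$(\partial_s-\Delta)\e_a+2\e_{a+1}\lesssim_k\e_1+\dots+\e_a$ for $a\le k$. If
$\tau$ is the time elapsed since $s-\frac12$, the function
$g=\sum_{a\le k}\tau^{a-1}\e_a/(a-1)!$ therefore satisfies
$(\partial_s-\Delta)g\le C_kg$. This proves \eqref{Bern}.

Apply \eqref{Bern} with $r^2=s/(2\Lambda)$. Together with \eqref{first}, it gives
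the last three estimates of \eqref{main} and the decay of $\e_k$. The first
estimate holds for $k=1$ by \eqref{Boch}. For $k\ge2$, insert
$\e_a\lesssim(\Lambda/s)^a$ into \eqref{BW} to get
\[
\partial_s\bE_k+2\bE_{k+1}\le C_k\sum_{a=2}^k(\Lambda/s)^{k+1-a}\bE_a
+C_k(\Lambda/s)^{k-1}\|\e_1\|_2^2 .
\]
Multiply by $s^{k-1}$, integrate, and use induction.

Finally, $\|\partial_s\phi\|_\infty\lesssim_\phi s^{-3/2}$ is integrable at
infinity, so $\phi(s)$ converges uniformly. The limit is constant and so equals
$\phi(\infty)$.
\end{proof}

Conversely, \eqref{main} with $k=1$ implies $S(\phi)<\infty$.

\section{The threshold energy}\label{S:threshold}

Call an energy level $E$ \emph{coercive} if
\begin{equation}\label{coer}
\|\e_1\|_2^2\lesssim_E\|\T\|_2^2
\end{equation}
for all null-homotopic classical maps of energy at most $E$.

Fix a small $\epsilon_0>0$. By \eqref{Lad} and \eqref{Boch}, a map with
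$\sup_x\int_{B(x,R)}\e_1\le\epsilon_0$ satisfies
$\bE_2+\|\e_1\|_2^2\lesssim\|\T\|_2^2+R^{-2}E$. If $\bE_1\le\epsilon_0$, letting
$R\to\infty$ gives \eqref{coer}. Otherwise we can translate and dilate so that
\begin{equation}\label{norm}
\int_{B(0,1)}\e_1=\epsilon_0,\qquad\bE_2+\|\e_1\|_2^2\lesssim\|\T\|_2^2+E .
\end{equation}
So $E$ is coercive provided $\|\T\|_2\gtrsim_E1$ for all such normalized maps.

\begin{lemma}(Compactness).\label{compact}
Let $u_i$ be classical maps with $\bE_1$ and $\|\e_1\|_2$ bounded and
$\|\T\|_2\to0$. Along a subsequence, $(\cM,u_i(0))$ converges to a limit target
$\cN$, and $F_i^{-1}\circ u_i$ converges in $W^{1,p}_{\mathrm{loc}}$, for all
$p<\infty$, to a harmonic map $\omega:\rr\to\cN$ that extends smoothly to $S^2$.
\end{lemma}
\begin{proof}
The target converges by Cheeger--Gromov compactness. The maps are uniformly
H\"older continuous, and by \eqref{Boch} they are locally bounded in $W^{2,2}$ in
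charts. So they subconverge to a continuous weakly harmonic map $\omega$ of
finite energy, which is smooth.

The Hopf differential of $\omega$ is entire and integrable, so $\omega$ is weakly
conformal. There are arbitrarily large circles whose images are arbitrarily
short. Between two such circles $\omega$ is a branched minimal surface of small
area. By the monotonicity formula it stays within distance $1$ of the two
boundary curves. Hence $\omega$ has bounded image, and the removable singularity
theorem of \cite{SU} applies.
\end{proof}

\begin{proposition}\label{equiv}
A level $E$ is coercive if and only if $\cS(E)<\infty$.
\end{proposition}
\begin{proof}
If $E$ is coercive, then $S(\phi)\lesssim_E\int\|\T\|_2^2\,ds\le E$.

Conversely, suppose $\cS(E)<\infty$, and let $\phi_0$ satisfy \eqref{norm}. By
\eqref{first} and \eqref{sub} for $|\T|$, we have
$\|\T(s)\|_2\lesssim_E\|\T(0)\|_2$. Let $\varphi$ be a nonnegative cutoff equal to
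$1$ on $B(0,1)$. Then
\[
\partial_s\int\varphi\e_1=-2\int\varphi|\T|^2-2\int\partial_j\varphi\,h(\T,\partial_j\phi).
\]
By \eqref{first}, $\int\varphi\e_1$ falls below $\epsilon_0/2$ by a time depending
only on $E$. Therefore $\|\T(0)\|_2\gtrsim_E1$.
\end{proof}

\begin{thm}\label{threshold}
Let $\cM$ have bounded geometry.
\begin{enumerate}
\item[(i)] If $E<\Ecal$, then $\cS(E)<\infty$. Thus \eqref{main} holds, with
$\Lambda$ depending only on $E$ and $\cM$, for all null-homotopic classical data
of energy at most $E$.
\item[(ii)] If $\phi_0$ is classical and null-homotopic and $E(\phi_0)=\Ecal$,
then $S(\phi)<\infty$.
\item[(iii)] If $E>\Ecal$, then $\cS(E)=\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Suppose $E$ is not coercive. Then there are null-homotopic $u_i$ of energy at
most $E$ that satisfy \eqref{norm} and have $\|\T\|_2\to0$. Lemma \ref{compact}
gives a nonconstant harmonic sphere $\omega$ with $E(\omega)\le E$. Since
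$E<\Enull$, the maps $F_i\circ\omega$ are not null-homotopic for large $i$. In
particular $E(\omega)\ge\Eess$.

Let $\eta>0$ and take $R$ large. Define $v_i$ to be $u_i$ outside $B(0,2R)$ and
$F_i(\omega(\infty))$ on $B(0,R)$. In between, interpolate with a cutoff in a
chart centered at $\omega(\infty)$. In that chart $|\omega|=O(R^{-1})$ and
$|\partial_x\omega|=O(R^{-2})$ on the annulus. So for $R$ large and then $i$
large,
\[
E(v_i)\le E-E(\omega)+\eta .
\]
The map $u_i$ is homotopic to the connected sum of $v_i$ and $F_i\circ\omega$.
Hence $v_i$ is not null-homotopic, and $E\ge2\Eess-\eta$. For small $\eta$ this
contradicts $E<\Ecal$.

(ii) A classical harmonic map is constant, by unique continuation at
$\infty\in S^2$. So the energy of a nonconstant classical map drops immediately,
and (i) applies at any positive time.

(iii) We show that $E$ is not coercive. Suppose first that $E>\Enull$, and take
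$\omega$ as in the definition of $\Enull$ with $E(\omega)<E$. Cut it off as above,
now so that it is constant outside $B(0,2R)$, and compose with $F_i$. For $R$ and
then a suitable $i$ large, we get null-homotopic classical maps of energy less
than $E$ with arbitrarily small $\|\T\|_2$ and with $\|\e_1\|_2\gtrsim_\omega1$.

Suppose next that $E>2\Eess$. Choose a classical map of energy less than $E/2$
that is not null-homotopic. Its flow has $S=\infty$ by Lemma \ref{control}, while
$\int\|\T\|_2^2\,ds<\infty$. So for each $C$ some time slice $v$ satisfies
$\|\e_1\|_2^2>C\|\T\|_2^2$. This persists if we cut $v$ off to a constant outside
a large disc. Now place $v$ and its mirror image on disjoint discs. The result is
null-homotopic, has energy less than $E$, and satisfies the same inequality.
\end{proof}

\section{Rearrangement estimates}\label{S:rearrangement}

In this section we assume (R) or (K), and
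\[
\int_\rr n\,dx=8\pi(1-\theta),\qquad0<\theta<1 .
\]
For a flow this refers to $s=0$. All constants are absolute until Theorem
\ref{explicit}. Define $\beta>0$ by
\begin{equation}\label{beta}
\frac{\log(1+\beta)}{\beta}=\theta,\qquad\text{so that}\qquad
1+\beta\asymp\theta^{-1}\log(2/\theta).
\end{equation}

\subsection{Comparison with the Keller--Segel equation}

\begin{proposition}\label{comparison}
Along a heat flow, $s\,n(s,x)\le2\beta$ for as long as the flow exists.
\end{proposition}
\begin{proof}
Let $Q(s,a)=\sup_{|A|=a}\int_An(s)\,dx$. This function is continuous, and it is
bounded by $8\pi(1-\theta)$ because the mass is nonincreasing. Its derivative
$Q_a=n^*$ is the decreasing rearrangement of $n$, which is continuous in $a$
because $n$ is continuous.

We first build a barrier. Define $K$ by $K(0)=0$ and
\[
K'(\xi)=2\beta\Bigl(1+\frac{\beta\xi}{4\pi}\Bigr)^{-2}e^{-\xi/4\pi}.
\]
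Dropping the exponential gives
$K\le2\beta\xi/(1+\beta\xi/4\pi)=-4\pi\xi K''/K'-\xi$. Therefore
$\bar Q(s,a)=K(a/(s+s_0))$ satisfies
\begin{equation}\label{super}
\bar Q_s\ge4\pi a\bar Q_{aa}+\bar Q\bar Q_a .
\end{equation}
Equality in \eqref{super} is the radial Keller--Segel equation for the mass in a
disc of area $a$. Two integrations by parts and Jensen's inequality give
\[
1-\frac{K(\infty)}{8\pi}=1-\int_0^\infty\frac{e^{-y/\beta}}{(1+y)^2}\,dy
=\frac1\beta\int_0^\infty\log(1+y)\,\frac{e^{-y/\beta}}{\beta}\,dy<\theta .
\]
So $K(\infty)$ exceeds the total mass. Since $K$ is concave and $n(0)$ is bounded,
$Q(0,\cdot)\le\bar Q(0,\cdot)$ if $s_0>0$ is small.

Fix $\epsilon>0$ and $C>2\beta/s_0$, so that $C>\bar Q_a$. Suppose that
$Q-\bar Q-\epsilon e^{Cs}$ reaches zero. It is negative for small and for large
$a$, locally uniformly in time. So it does so for the first time at some $(s,a)$
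with $s>0$ and $0<a<\infty$. Put $t=n^*(s,a)=\bar Q_a(s,a)>0$.

As $\bar Q$ is strictly concave in $a$, the function $Q(s,\cdot)$ is not affine
on any interval containing $a$. Thus $|\{n(s)=t\}|=0$. It follows that
$\mu(t)=a$, that $m(t)=Q(s,a)$, and that $P$ is continuous at $t$. Also
\eqref{par} holds at $t$, by approximation with regular values. The integral of
$n$ over the fixed set $\{n(s)>t\}$ is at most $Q(\cdot,a)$ at earlier times.
Hence
\begin{equation}\label{touch}
\bar Q_s+C\epsilon e^{Cs}\le\int_{\{n>t\}}\partial_sn
\le\bar Q_a\,(\bar Q+\epsilon e^{Cs})-P(t).
\end{equation}

For $a'>a$ let $t'=n^*(s,a')$. By Lemma \ref{levels},
$a'-a\ge\mu(t')-\mu(t)\ge\int_{t'}^t4\pi\mu/P$. Thus, as $a'\downarrow a$,
\[
Q_a(s,a')\ge t-\Bigl(\frac{P(t)}{4\pi a}+o(1)\Bigr)(a'-a).
\]
Integrating and comparing with the barrier, we get
$-P(t)\le4\pi a\bar Q_{aa}$. Now \eqref{touch} and \eqref{super} give
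$C\le\bar Q_a$, a contradiction.

So $Q\le\bar Q$. Divide by $a$ and let $a\to0$.
\end{proof}

\subsection{A coercivity inequality}

We now consider a single classical map. With $\Omega$ as in \S\ref{S:geometry},
put
\[
G=m-t\mu=\int_\Omega(n-t)_+,\qquad H=G-\frac{m^2}{8\pi},\qquad
z=1-\sqrt{\frac{G}{8\pi}} .
\]
The model is the density of a degree one holomorphic map into $S^2$,
\begin{equation}\label{bubble}
U_\lambda=\frac{8\lambda^2}{(\lambda^2+|x|^2)^2},\qquad
\int U_\lambda=8\pi,\qquad\int U_\lambda^2=\frac{64\pi}{3\lambda^2}.
\end{equation}
For it, $H=0$ and $z=\lambda\sqrt{t/8}$ when $t\le8/\lambda^2$.

In general $G'=-\mu$ and $m^2=8\pi(G-H)$. Where $G>0$ this gives
\begin{equation}\label{tmu}
t\mu=8\pi(1-z)\bigl(z+\sqrt{1-H/G}-1\bigr),
\end{equation}
and $2tz'=z+\sqrt{1-H/G}-1$ almost everywhere. If $G(1)>0$, integration yields
\begin{equation}\label{ode}
z(t)=\sqrt t\,z(1)+\sqrt t\int_t^1\bigl(1-\sqrt{1-H/G}\bigr)\frac{dr}{2r^{3/2}},
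\qquad t\le1 .
\end{equation}
The weight in this integral has total mass at most $1$. Since
$G\le m\le8\pi(1-\theta)$, we also have
\begin{equation}\label{easy}
z\ge\theta/2,\qquad t\mu\le8\pi-G\le16\pi z .
\end{equation}

\begin{lemma}\label{dH}
Let $W=\mu\bigl(\sqrt{w/m}+b/m\bigr)$. Then $H(t)-H(t')\le\int_t^{t'}W$ whenever
$t_*\le t<t'\le\infty$ and $t>0$.
\end{lemma}
\begin{proof}
We have $dm=t\,d\mu$. So Lemma \ref{levels} gives
$-d(m^2)\ge(8\pi mt\mu/P)\,dt$, whence $-dH\le\mu(1-mt/P)\,dt$. Where the right
side is positive, $t/P<1/m$. There \eqref{ell} gives
\[
1-mt/P\le bt/P+\sqrt{wt/P}\le b/m+\sqrt{w/m}.\qedhere
\]
\end{proof}

\begin{lemma}\label{key}
There is an absolute $c>0$ with the following property. Suppose $t_*\le t_1$,
$0<t_1\le1$, $G(1)\ge\pi$, and $\|\chi\|_2\le c\sqrt{t_1}$. Then
\[
I:=\int_{t_1}^\infty W\,dt\lesssim\|\chi\|_2\sqrt{\log(e/t_1)},
\qquad z(t)\le\sqrt t+I\quad\text{on }[t_1,1].
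\]
\end{lemma}
\begin{proof}
We always have $\mu/m\le1/t$ and $\mu^2/m\le8\pi/t^2$, so $I$ is finite by
\eqref{wb}. Lemma \ref{dH} gives $H\le I$ on $[t_1,\infty)$, and then \eqref{ode}
gives the bound on $z$. On $[t_1,1]$ we therefore have
$\mu\lesssim t^{-1/2}+I/t$ and $m\ge\pi$. By Cauchy--Schwarz and \eqref{wb},
\[
I\lesssim\|\chi\|_2\Bigl(\sqrt{\log(e/t_1)}+\frac I{\sqrt{t_1}}\Bigr)
+\|\chi\|_2^2\Bigl(\frac1{\sqrt{t_1}}+\frac I{t_1}\Bigr).
\]
For small $c$ the terms containing $I$ can be absorbed.
\end{proof}

\begin{proposition}\label{coercive}
It holds that $\int n^2\lesssim\theta^{-2}\log(2/\theta)\,\|\chi\|_2^2$.
\end{proposition}
\begin{proof}
Let $X=\frac12\int n^2$. Then $\int_0^\infty G=\int_0^\infty t\mu=X$ and
$\int_0^\infty m=2X$. By Lemma \ref{dH}, \eqref{wb}, and $t\mu\le m$,
\[
X-\frac1{8\pi}\int_0^\infty m^2=\int_0^\infty H\le\int_0^\infty tW
\le2\sqrt X\|\chi\|_2+\|\chi\|_2^2 .
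\]
If $\int n\le\pi$, this gives $X\lesssim\|\chi\|_2^2$.

Otherwise dilate so that $G(1)=\pi$; both sides of the claim scale alike. For
$t\ge2$ we then have $m(t)\le2G(1)=2\pi$. Hence
$\frac1{8\pi}\int m^2\le16\pi+X/2$, and so $X\lesssim1+\|\chi\|_2^2$. It remains
to bound $\|\chi\|_2$ from below. Take $t_1=\theta^2/16$. Either
$\|\chi\|_2>c\theta/4$, or Lemma \ref{key} and \eqref{easy} give
\[
\theta/2\le z(t_1)\le\theta/4+C\|\chi\|_2\sqrt{\log(2/\theta)} .
\]
In both cases $\|\chi\|_2\gtrsim\theta/\sqrt{\log(2/\theta)}$.
\end{proof}

\begin{thm}\label{explicit}
Let $\phi_0$ be classical and let $0<\theta<1$. Assume either
\begin{itemize}
\item hypothesis {\rm(R)} and $E(\phi_0)=4\pi(1-\theta)$, or
\item hypothesis {\rm(K)}, $\phi_0$ null-homotopic, and $E(\phi_0)=8\pi(1-\theta)$.
\end{itemize}
Then the heat flow is global. With $\beta$ as in \eqref{beta} and $C$ absolute,
\[
s\,|\partial_x\phi(s,x)|^2\le4\beta,\qquad S(\phi)\le C\theta^{-1}\log(2/\theta).
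\]
The estimates \eqref{main} hold with $\Lambda=\theta^{-1}\log(2/\theta)$ and with
constants depending only on $k$ and $\cM$.
\end{thm}
\begin{proof}
The density $n$ in case (R), and each of $n_\pm$ in case (K), has initial mass
$8\pi(1-\theta)$. Proposition \ref{comparison} gives the pointwise bound, and
with it global existence. Write the mass at time $s$ as $8\pi(1-\theta(s))$. Then
$\theta'(s)=\|\chi\|_2^2/4\pi$, so Proposition \ref{coercive} gives
\[
S(\phi)\lesssim\int_\theta^1r^{-2}\log(2/r)\,dr\lesssim\theta^{-1}\log(2/\theta).
\]
Now apply Lemma \ref{control}.
\end{proof}

Neither energy range can be enlarged. For $S^N$ with $N\ge3$, the equatorial
$2$-sphere is harmonic and null-homotopic, so $\Ecal=4\pi$. For $\mathbf{CP}^N$
with holomorphic sectional curvature $1$, including $\mathbf{CP}^1=S^2$, we have
$\Eess=4\pi$ and so $\Ecal=8\pi$.

\section{Maps into the sphere}\label{S:sphere}

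In this section $\cM$ is the unit sphere $S^2$, and $L=\log(1/\delta)$.

\subsection{The optimal coercivity constant}

\begin{proposition}\label{optimal}
Classical degree zero maps of energy $8\pi-\delta$ satisfy
\[
\int\e_1^2\le\Bigl(\frac{256\pi^2}3+o(1)\Bigr)\frac L{\delta^2}\,\|\T\|_2^2,
\]
where $o(1)\to0$ as $\delta\to0$, uniformly in the map.
\end{proposition}
\begin{proof}
Suppose that the inequality fails, with a fixed larger constant, along a sequence
of maps $u$ with $\delta\to0$. We suppress the index and pass to subsequences
freely. Dilate so that $\int\e_1^2=1$. Then
\begin{equation}\label{smallT}
\|\T\|_2\lesssim\delta/\sqrt L .
\end{equation}

\emph{Step 1: the bubbles.} By \eqref{Boch}, the functions $\sqrt{n_\pm}$ are
bounded in $H^1$. Call a sign \emph{active} unless $\|n_\pm\|_2\to0$. If $+$ is
active, then by \eqref{Lad} there are points $x_+$ with
$\int_{B(x_+,1)}n_+\gtrsim1$. By Lemma \ref{compact}, $u(x_++\cdot)$ converges to
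a harmonic sphere with $n_+\not\equiv0$. Harmonic maps $S^2\to S^2$ are
holomorphic or antiholomorphic, so this one is holomorphic. Since
$\int n_+\le8\pi$, it has degree one.

After moving $x_+$ by a bounded amount, we thus have
$n_+(x_++\cdot)\to U_{\lambda_+}$ locally. The limit carries all the mass, so the
convergence holds in $L^1(\rr)$, and by interpolation in $L^2(\rr)$. The same
applies to the sign $-$. If both signs are active, then
$d:=|x_+-x_-|\to\infty$, since no limit has both orientations. After one more
fixed dilation we may assume that $\lambda_\pm\le1$ for the active signs, and
\begin{equation}\label{sum}
\int\e_1^2\to\sum_{\text{active}}\frac{64\pi}{3\lambda_\pm^2}.
\end{equation}

\emph{Step 2: the distribution function.} Fix an active sign and write $n$,
$\lambda$, $x_0$ for its density, scale, and center. Note that $G(1)>\pi$
eventually. Fix a large number $\Gamma$ and put
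\[
t_1=\delta^2/\Gamma,\qquad t_2=\Gamma\delta^2 .
\]
Constants below are independent of $\Gamma$ unless marked, and $o(1)$ refers to
the sequence with $\Gamma$ fixed.

By \eqref{smallT} and Lemma \ref{key}, $\int_{t_1}^\infty W\lesssim\delta$ and
$z(t_1)\lesssim\delta$. Also
\[
H(t_1)=m(1-m/8\pi)-t_1\mu\ge-16\pi z(t_1).
\]
So Lemma \ref{dH} gives $|H|\lesssim\delta$ on $[t_1,\infty)$. Since
$z(1)\to\lambda/\sqrt8$, formula \eqref{ode} gives
$z=(\lambda+o(1))\sqrt{t/8}+O(\delta)$. Then \eqref{tmu} gives
\begin{equation}\label{mu}
\mu(t)=\bigl(\sqrt8\,\pi\lambda+o(1)\bigr)t^{-1/2}+O(1+\delta/t)
\qquad\text{uniformly on }[t_1,1].
\end{equation}

Now use \eqref{ode} at $t_1$, where $z(t_1)\ge\delta/16\pi$. The first term is at
most $\delta\Gamma^{-1/2}$. The range $r\ge t_2$ has weight at most $1/\Gamma$. On
$[t_1,t_2]$ we have $G=8\pi+o(1)$, so the integrand is $(1+o(1))H/16\pi$.
Therefore $\sup_{[t_1,t_2]}H\ge(1-C\Gamma^{-1/2}-o(1))\delta$. By \eqref{wb} and
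\eqref{mu},
\[
\int_{t_1}^{t_2}W\lesssim_\Gamma\|\chi\|_2+\|\chi\|_2^2/\delta=o(\delta).
\]
Hence
\begin{equation}\label{Hlow}
H(t_2)\ge\bigl(1-C\Gamma^{-1/2}-o(1)\bigr)\delta .
\end{equation}

\emph{Step 3: localization.} For $\delta^2\le t\le1$, let $\Omega_t$ be the union
of the components of $\{n>t\}$ that meet $B(x_0,2)$. Inequality \eqref{ell} gives
$P(r)/r\le2m+2b+w$, so $\int_{t/2}^tP\lesssim t^2$. By the coarea formula,
Cauchy--Schwarz, and \eqref{mu},
\[
\int_{t/2}^t\operatorname{length}\{n=r\}\,dr
\le\mu(t/2)^{1/2}\Bigl(\int_{t/2}^tP\Bigr)^{1/2}\lesssim t^{3/4}.
\]
So some regular level below $t$ has length $O(t^{-1/4})$. The diameter of a
bounded planar domain is at most the length of its boundary, and therefore
\begin{equation}\label{diam}
\Omega_t\subset B(x_0,Ct^{-1/4}).
\end{equation}
We have $\int_{B(x_0,2)}(n-1)_+>\pi$ eventually, because this holds for
$U_\lambda$. Hence Lemma \ref{key} applies with $\Omega=\Omega_t$ and with $t$ in
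place of $t_1$. It gives
\begin{equation}\label{core}
\int_{\Omega_t}n\ge8\pi-C\sqrt t .
\end{equation}
The total mass is below $8\pi$, so \eqref{diam} and \eqref{core} imply
\begin{equation}\label{tail}
\int_{|x-x_0|>r}n\lesssim r^{-2}\qquad\text{for }1\le r\le\delta^{-1/2}.
\end{equation}

Now let tildes denote the quantities formed with $\Omega=\Omega_{t_2}$. At $t_2$
we have $G-\tilde G\le m-\tilde m$ and $\tilde m\ge4\pi$. Hence
\[
H(t_2)-\tilde H(t_2)\le(m-\tilde m)(1-\tilde m/4\pi)\le0 .
\]
On $[t_2,1]$ we have $\tilde\mu\le\mu$ and $\tilde m\ge\pi$, so \eqref{core} gives
$1/\tilde m\le(1+C\sqrt t)/8\pi$. With \eqref{mu} and \eqref{wb}, we get
\[
\int_{t_2}^\infty\frac{\tilde\mu^2}{\tilde m}\le(2\pi\lambda^2+o(1))L,\qquad
\int_{t_2}^\infty\frac{\tilde\mu\tilde b}{\tilde m}\lesssim\frac{\|\chi\|_2^2}\delta=o(\delta).
\]
We bound $\tilde H(t_2)$ by Lemma \ref{dH} and Cauchy--Schwarz, recalling that
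$|\chi|^2=|\T|^2/2$. Comparing with \eqref{Hlow} and using \eqref{diam}, we obtain
\begin{equation}\label{local}
\frac{1-C\Gamma^{-1/2}-o(1)}{\lambda^2}\le\frac{4\pi L}{\delta^2}
\int_{|x-x_0|<C\Gamma^{-1/4}\delta^{-1/2}}|\T|^2 .
\end{equation}

\emph{Step 4: separation.} We claim that if both signs are active, then
$\liminf d^2\delta>0$. Suppose instead that $d^2\delta\to0$. Identify $\rr$ with
$\mathbf C$ and arrange that $x_+=0$ and $x_-=d$. Put
\[
\hat\psi_\pm(\zeta)=d^2\psi_\pm(d\zeta),\qquad\hat n_\pm=|\hat\psi_\pm|^2,
\qquad\zeta_+=0,\quad\zeta_-=1 .
\]
By \eqref{tail} and \eqref{mu}, for each fixed $\rho>0$ we eventually have
\begin{equation}\label{hat}
\int_{|\zeta-\zeta_\pm|>\rho}\hat n_\pm\le C\rho^{-2},\qquad
|\{\hat n_\pm>1\}|\ge\lambda_\pm .
\end{equation}

Let $B$ be a disc with closure in $\mathbf C\setminus\{0,1\}$. In the variable
$\zeta$, the curvature of $u^*TS^2$ is $\frac12d^2(n_+-n_-)(d\zeta)$. It is
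$O(d^{-2})$ in $L^1(B)$ and $O(d)$ in $L^2(B)$, so it tends to zero in
$L^{4/3}(B)$. Choose a nowhere vanishing section $\sigma$ over $B$ with
$D_+\sigma=0$ and with $|\sigma|=1$ on $\partial B$. Up to sign,
$\Delta\log|\sigma|$ is the curvature, so $|\sigma|\to1$ uniformly.

Write $\hat\psi_+=f\sigma$. Then $f$ is bounded in $L^2(B)$, and
$\|\partial_+f\|_{L^2(B)}\lesssim d^2\|\T\|_2\to0$. So $f$ subconverges in
$L^2_{\mathrm{loc}}(B)$ to a holomorphic function. It follows that $\hat n_+$
subconverges in $L^1_{\mathrm{loc}}(\mathbf C\setminus\{0,1\})$ to a function that
is locally the squared modulus of a holomorphic function. By \eqref{hat} the
limit is not identically zero, so it is positive almost everywhere. The same
holds for $\hat n_-$.

Consider the Hopf differential $\Phi=\langle\psi_+,\psi_-\rangle$. We have
$|\Phi|^2=n_+n_-$. Since $D_\pm\psi_\pm=\chi$, we also have
$|\partial_+\Phi|\le|\chi|(\sqrt{n_+}+\sqrt{n_-})$. Let
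$g(\zeta)=\zeta(\zeta-1)d^4\Phi(d\zeta)$. For fixed large $\rho$, \eqref{tail} and
\eqref{smallT} give
\begin{align*}
\int_{|\zeta|<2\rho}|\partial_+g|
&\lesssim_\rho d^2\|\T\|_2\sum_\pm\Bigl(\int_{|x|<2\rho d}|x-x_\pm|^2n_\pm\Bigr)^{1/2}\\
&\lesssim_\rho d^2\|\T\|_2\sqrt{\log d}\ \lesssim\ d^2\delta\to0 .
\end{align*}
On the other hand, $\int_{\rho<|\zeta|<2\rho}|g|\lesssim1$ by \eqref{hat}. The
Cauchy--Pompeiu formula, applied to $g$ times a cutoff at scale $\rho$, now gives
\[
\limsup\int_{|\zeta|<3}|g|\lesssim\rho^{-2}.
\]
As $\rho$ is arbitrary, $g\to0$ in $L^1(\{|\zeta|<3\})$. But
$|g|=|\zeta||\zeta-1|\sqrt{\hat n_+\hat n_-}$ converges in measure on this disc to
a function that is positive almost everywhere. This contradiction proves the
claim.

Thus, if both signs are active, the two discs in \eqref{local} are disjoint once
$\Gamma$ is large. In every case we may add \eqref{local} over the active signs.
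Comparing with \eqref{sum} and letting $\Gamma\to\infty$ gives the asserted
inequality along the sequence, with constant $\frac{64\pi}3\cdot4\pi$. This
contradicts our choice of the sequence.
\end{proof}

\subsection{Long-lived bubbles}

\begin{proposition}\label{example}
Fix $\lambda_0\geq2$. For small $\delta$ there is a classical degree zero map of
energy less than $8\pi-\delta$ whose flow satisfies
\[
\int\e_1^2(s)\ge\frac{64\pi}{3(1+vs)^2}-o(1)\qquad\text{whenever }1+vs\le\lambda_0 .
\]
Here $v=(1+o(1))\,\delta/(4\pi L)$, and the errors tend to zero with $\delta$,
uniformly in $s$.
\end{proposition}
\begin{proof}
We use corotational maps $(e^{i\vartheta}\sin\alpha,\cos\alpha)$, where
$x=re^{i\vartheta}$ and $\alpha=\alpha(s,r)$. For them the flow reads
\[
\alpha_s=\alpha_{rr}+\frac{\alpha_r}r-\frac{\sin2\alpha}{2r^2}.
\]
Put $y=r^2$ and $\underline\alpha=2\arctan(r/\ell(s,y))$ with $\ell>0$. A
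computation shows that $\underline\alpha$ is a subsolution if
\begin{equation}\label{elleq}
\ell_s\ge4y\ell_{yy}+\frac{8\ell\,\ell_y(\ell-y\ell_y)}{\ell^2+y}.
\end{equation}

Let $\varepsilon=(1+o(1))\delta/16\pi$, to be fixed below. Let $0\le\varphi\le1$
be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Define $f$ by
$f(0)=f'(0)=0$ and
\[
f''(y)=\frac1{L'}\,\frac{\varphi(\varepsilon y)}{L^2+y},\qquad
L'=\int_0^\infty\frac{\varphi(\varepsilon y)}{L^2+y}\,dy=(1+o(1))L .
\]
Using $\log(1+x)\le\sqrt x$, we have
\[
yf''\le\frac1{L'},\qquad0\le f'\le\min\Bigl\{1,\frac{\sqrt y}{LL'}\Bigr\},\qquad
y-f\le\int_0^\infty yf''\,dy\le\frac1{\varepsilon L'} .
\]
Take $\ell=\lambda(s)+\varepsilon f(y)$ with $\lambda(s)=1+vs$. By convexity
$\ell-y\ell_y\le\lambda$, and $\ell/(\ell^2+y)\le1/(2\sqrt y)$. So the right side
of \eqref{elleq} is at most $(4\varepsilon/L')(1+\lambda/L)$. We set
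\[
v=\frac{4\varepsilon}{L'}\Bigl(1+\frac{\lambda_0}L\Bigr),
\]
and then \eqref{elleq} holds as long as $\lambda\le\lambda_0$.

At $s=0$ the angle $\underline\alpha$ vanishes at $r=0$ and at $r=\infty$. So the
map has degree zero, and its energy is
$\pi\int(\underline\alpha_r-r^{-1}\sin\underline\alpha)^2r\,dr$. With
$\gamma=1-1/L'$ we have $\ell\ge\gamma+\varepsilon y$, and the energy equals
\[
8\pi\int_0^\infty\frac{y^2\ell_y^2}{(\ell^2+y)^2}\,dy
\le8\pi\int_0^\infty\frac{\varepsilon^2\,dy}{(1+2\gamma\varepsilon+\varepsilon^2y)^2}
=\frac{8\pi}{1+2\gamma\varepsilon}.
\]
We can therefore fix $\varepsilon=(1+o(1))\delta/16\pi$ so that the energy is less
than $8\pi-\delta$.

Take $\alpha(0,r)=\varphi(r/R)\,\underline\alpha(0,r)$. For large $R$ this is
classical data with energy less than $8\pi-\delta$. Its flow is global by Theorem
\ref{explicit} and corotational by uniqueness. Choose $R$ so large that
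$\underline\alpha-\alpha<\eta$ initially, where
$\eta e^{17\lambda_0/v}=\delta$. We claim that
$\underline\alpha-\alpha<\eta e^{17s}$ while $\lambda\le\lambda_0$. The difference
vanishes at $r=0$ and tends to zero as $r\to\infty$. So a first failure would
occur at an interior point, where
\[
17(\underline\alpha-\alpha)\le-\frac{\sin2\underline\alpha-\sin2\alpha}{2r^2}.
\]
For $r\ge\frac14$ the right side is at most $16(\underline\alpha-\alpha)$. For
$r\le\frac14$ it is negative, since $-\frac\pi4<\alpha<\underline\alpha<\frac\pi4$.
This proves the claim.

Thus $\alpha\ge2\arctan(r/\lambda)-o(1)$, locally uniformly in $r$. It follows
that
\[
\int_{B(0,r)}\e_1\ge4\pi\int_0^r|\alpha_r\sin\alpha|\,dr\ge\int_{B(0,r)}U_\lambda-o(1).
\]
As $U_\lambda$ is radially decreasing, the layer cake formula gives
$\int\e_1U_\lambda\ge\int U_\lambda^2-o(1)$. Cauchy--Schwarz and \eqref{bubble}
finish the proof.
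\end{proof}

\begin{thm}\label{sphere}
Let $\cM=S^2$.
\begin{enumerate}
\item[(i)] As $\delta\downarrow0$,
\[
\cS(8\pi-\delta)=\Bigl(\frac{256\pi^2}3+o(1)\Bigr)\frac{\log(1/\delta)}\delta .
\]
\item[(ii)] Let $\delta$ be small and $\Lambda=\delta^{-1}\log(1/\delta)$. Then
\eqref{main} holds for all classical degree zero data of energy at most
$8\pi-\delta$. For some such data all four inequalities are reversed, for every
$k$, up to constants depending on $k$. The same is true for null-homotopic data
into $\mathbf{CP}^N$.
\item[(iii)] For every $E>8\pi$ there is a classical degree zero map of energy
less than $E$ with $S(\phi)=\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Along a flow, $\delta(s)=8\pi-E(\phi(s))$ satisfies $\delta'(s)=\|\T\|_2^2$.
Given $\epsilon>0$, use Proposition \ref{optimal} while $\delta(s)$ is below a
small constant $\delta_0(\epsilon)$, and Theorem \ref{explicit} afterwards. This
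gives
\[
\cS(8\pi-\delta)\le\Bigl(\frac{256\pi^2}3+\epsilon\Bigr)
\int_\delta^{\delta_0}\frac{\log(1/r)}{r^2}\,dr+O_\epsilon(1),
\]
which is the upper bound. Proposition \ref{example} gives
$\cS(8\pi-\delta)\ge\frac{64\pi}{3v}(1-\lambda_0^{-1}-o(1))$, and $\lambda_0$ is
arbitrary.

(ii) The upper bounds follow from Theorem \ref{explicit}. The flow of Proposition
\ref{example} has $\|\e_1\|_2\gtrsim1$ and $\bE_1\le16\pi$ for
$0\le s\le1/v$, and $1/v\asymp\Lambda$. The Gagliardo--Nirenberg inequalities
for $\sqrt{\e_1}$ give
\[
\|\e_1\|_2^2\lesssim\bE_1\bE_2,\qquad\|\e_1\|_2^2\le\bE_1\|\e_1\|_\infty,\qquad
\|\e_1\|_\infty^2\lesssim\bE_1\|\e_2\|_\infty .
\]
For $k\ge2$ we have $\bE_k^2\lesssim\bE_{k-1}\bE_{k+1}$ by integration by parts.
We also have $\|\e_k\|_\infty^2\lesssim_k\|\e_{k-1}\|_\infty\|\e_{k+1}\|_\infty$,
by Landau's inequality in a parallel frame along coordinate lines. Moreover
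$\bE_1\gtrsim1$ on this time interval, by the last display in the proof of
Proposition \ref{example}. By induction on the ratios of consecutive terms,
$\bE_k\gtrsim_k1$ and $\|\e_k\|_\infty\gtrsim_k1$ for $s\le1/v$. This reverses
\eqref{main}. For $\mathbf{CP}^N$, use the same flow in a projective line, which
is totally geodesic.

(iii) We borrow the rotating pair of Taubes \cite{Tau}. Let $u$ have degree one
and energy less than $E/2$, and let it equal a point $p$ outside a disc centered
at $0$. The loop $\vartheta\mapsto u(e^{i\vartheta}\cdot)$ of based maps
corresponds to the Hopf map, so it is not contractible. Placing a fixed mirror
image of $u$ on a disjoint disc gives a noncontractible loop of based degree zero
maps, all of energy less than $E$.

Suppose that each of these maps had $S<\infty$. Then each flow would enter the
open hemisphere centered at $p$, and it would stay there by the maximum
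principle. By continuous dependence and compactness, all the flows would lie in
this hemisphere at one common time. The loop would then be contractible, a
contradiction.
\end{proof}

\section{The caloric gauge}\label{S:gauge}

Let $\phi$ be a global heat flow and let $e(\infty)$ be an orthonormal frame at
$\phi(\infty)$. A \emph{caloric gauge} with boundary frame $e(\infty)$ is a smooth
orthonormal frame $e$ of $\phi^*T\cM$ such that $D_se=0$ and
$e(s,x)\to e(\infty)$ as $s\to\infty$ for every $x$. Its connection coefficients
are $A_j=e^{-1}D_je$. The construction below follows \cite{Ta04,Sm}.

\begin{thm}\label{gauge}
Let $\cM$ have bounded geometry, and let $\phi_0$ be classical and null-homotopic
with $E(\phi_0)\le\Ecal$. For each boundary frame there is exactly one caloric
gauge. If \eqref{main} holds with parameter $\Lambda$, then
\[
\|A_x(s)\|_2\lesssim_{E(\phi_0)}\Lambda^{1/2},\qquad
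\|A_x(s)\|_\infty\lesssim\Lambda^{3/2}s^{-1/2}.
\]
In the setting of Theorem \ref{explicit} one may take
$\Lambda=\theta^{-1}\log(2/\theta)$.
\end{thm}
\begin{proof}
By Theorem \ref{threshold}, Lemma \ref{control} applies. For large $s$ the image
of $\phi(s)$ lies in one chart around $\phi(\infty)$. In this chart, $D_se=0$ is a
linear ordinary differential equation in $s$. By Lemma \ref{control}, its
coefficient matrix and all spatial derivatives of that matrix are $O(s^{-3/2})$
uniformly in $x$. So the equation has exactly one solution tending to
$e(\infty)$. This solution is smooth and converges with all its spatial
derivatives. Parallel transport extends it to $s=0$, and it is orthonormal
because parallel transport preserves the metric.

In particular $A_x(s)\to0$ as $s\to\infty$. Since
$\partial_sA_j=e^{-1}\cR(\T,\partial_j\phi)e$, we get
\[
|A_x(s)|\lesssim\int_s^\infty|\T|\sqrt{\e_1}\,ds'.
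\]
The $L^2$ bound follows from Cauchy--Schwarz, the energy inequality
$\int\|\T\|_2^2\,ds\le E(\phi_0)$, and $\int\|\e_1\|_\infty\,ds\lesssim\Lambda$.
The $L^\infty$ bound follows from $|\T|\sqrt{\e_1}\lesssim(\Lambda/s)^{3/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIKT} I. Bejenaru, A. D. Ionescu, C. E. Kenig, and D. Tataru,
\emph{Global Schr\"odinger maps in dimensions $d\ge2$: small data in the critical
Sobolev spaces}, Ann. of Math. \textbf{173} (2011).

\bibitem{CD} J. F. Campos and J. Dolbeault, \emph{Asymptotic estimates for the
parabolic-elliptic Keller--Segel model in the plane}, Comm. Partial Differential
Equations \textbf{39} (2014).

\bibitem{CDY} K.-C. Chang, W.-Y. Ding, and R. Ye, \emph{Finite-time blow-up of the
heat flow of harmonic maps from surfaces}, J. Differential Geom. \textbf{36} (1992).

\bibitem{CL} W. Chen and C. Li, \emph{Classification of solutions of some
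nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991).

\bibitem{CH} P.-H. Chung and D. Han, \emph{Continuation and threshold global
strong solutions for the two-dimensional Landau--Lifshitz--Gilbert equation},
arXiv:2610.02714.

\bibitem{DNR} J. I. D\'iaz, T. Nagai, and J.-M. Rakotoson, \emph{Symmetrization
techniques on unbounded domains: application to a chemotaxis system on
$\mathbf R^N$}, J. Differential Equations \textbf{145} (1998).

\bibitem{GR} S. Gustafson and D. Roxanas, \emph{Global solutions for the critical,
higher-degree corotational harmonic map heat flow to $\mathbb S^2$},
arXiv:1711.06476.

\bibitem{HLS} Y. He, Z. Li, and C. Song, \emph{Refined analysis on finite-time
singularities of almost-holomorphic harmonic map flow}, arXiv:2610.34132.

\bibitem{LO} A. Lawrie and S.-J. Oh, \emph{A refined threshold theorem for
$(1+2)$-dimensional wave maps into surfaces}, arXiv:1502.03435.

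\bibitem{LZ} Z. Li and L. Zhao, \emph{Asymptotic behaviors of Landau--Lifshitz
flows from $\mathbb R^2$ to K\"ahler manifolds}, arXiv:1605.01245.

\bibitem{OT} S.-J. Oh and D. Tataru, \emph{The Yang--Mills heat flow and the
caloric gauge}, arXiv:1709.08599.

\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions
of $2$-spheres}, Ann. of Math. \textbf{113} (1981).

\bibitem{Sm} P. Smith, \emph{Geometric renormalization below the ground state},
Int. Math. Res. Not. (2012); arXiv:1009.6227.

\bibitem{SW} C. Song and A. Waldron, \emph{Harmonic map flow for
almost-holomorphic maps}, arXiv:2009.07242.

\bibitem{St} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian
surfaces}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem{Ta04} T. Tao, \emph{Geometric renormalization of large energy wave maps},
Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2004).

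\bibitem{Tau} C. H. Taubes, \emph{The existence of a non-minimal solution to the
$SU(2)$ Yang--Mills--Higgs equations on $\mathbf R^3$}, Comm. Math. Phys.
\textbf{86} (1982).

\bibitem{To} P. Topping, \emph{Repulsion and quantization in almost-harmonic maps,
and asymptotics of the harmonic map flow}, Ann. of Math. \textbf{159} (2004).

\bibitem{Wa} A. Waldron, \emph{\L ojasiewicz inequalities for maps of the
$2$-sphere}, arXiv:2312.16686.

\end{thebibliography}

\end{document}
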